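\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bH}{{\bm{H}}}
\newcommand{\bV}{{\bm{V}}}
\newcommand{\bW}{{\bm{W}}}
\newcommand{\bz}{\bm{z}}
\newcommand{\by}{\bm{y}}
\newcommand{\bff}{\bm{f}}
\newcommand{\dG}{\, d\Gamma}
\newcommand{\dx}{\, dx}
\newcommand{\pd}{\partial}
\newcommand{\pdnu}{\pd_{\bm{\nu}}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\eps}{\varepsilon}
\newcommand{\surf}{\nabla_{\Gamma}}
\newcommand{\LB}{\Delta_{\Gamma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of strong well-posedness for a coupled bulk-surface Allen--Cahn system and its Robin approximation}
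\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the strong well-posedness theorems and the error estimate of Colli, Fukao and Lam (Nonlinear Anal.\ 2019) for a bulk-surface Allen--Cahn system with maximal monotone graphs. With a nonlinear Robin coupling the free energy need not be semiconvex, but below any prescribed level it coincides with a semiconvex functional. Hence the energy inequality alone produces a solution. Regularity follows afterwards, from continuous dependence and from two scalar elliptic equations. The same estimates hold uniformly in the Robin parameter when the bulk graph has polynomial growth, so that the limit problem needs no existence theory of its own. This also covers nonlinear transmission conditions, which those authors left open.
\end{abstract}

\section{Introduction}
A dynamic boundary condition gives the boundary of a domain its own evolution law. In phase field models this is typically a parabolic equation for the trace of the order parameter, forced by the normal derivative; see \cite{CC,CF} for the Allen--Cahn equation with non-smooth potentials. Colli, Fukao and Lam \cite{CFL} allowed the trace of the bulk variable $u$ to be a function $h(\phi)$ of the surface variable $\phi$, and relaxed this relation to a Robin condition. For a bounded domain $\Omega\subset\R^3$ with boundary $\Gamma$, and for $K\ge0$, their system is
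\begin{subequations}\label{sys}
\begin{alignat}{2}
\pd_t u-\Delta u+\xi+\pi(u)=f,\quad \xi\in\beta(u) &\quad&&\text{in } Q:=\Omega\times(0,T),\\
\pd_t\phi-\LB\phi+\xi_\Gamma+\pi_\Gamma(\phi)+h'(\phi)\pdnu u=f_\Gamma,\quad \xi_\Gamma\in\beta_\Gamma(\phi) &&&\text{on } \Sigma:=\Gamma\times(0,T),\\
K\pdnu u+u=h(\phi) &&&\text{on }\Sigma .
\end{alignat}
\end{subequations}
Here $\beta,\beta_\Gamma$ are maximal monotone graphs, $\pi,\pi_\Gamma$ are Lipschitz functions, $\pdnu$ is the outer normal derivative and $\LB$ is the Laplace--Beltrami operator.

The main result of \cite{CFL} is that \eqref{sys} is strongly well-posed for $K>0$ with nonlinear $h$, and for $K=0$ with affine $h$, and that in the affine case the two solutions differ by $O(K^{1/2})$. For $K>0$ the proof combines a Yosida regularization with a Galerkin scheme based on a special eigenvalue problem. The discrete equations are differentiated in time, and two limits are taken. For $K=0$ there is a second construction, by doubly nonlinear evolution equations, a fixed point argument and another Galerkin scheme. For $K=0$ and nonlinear $h$, existence is stated as an open problem.

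Lam and Wu \cite{LW} rely on the same Galerkin scheme in their study of convergence to equilibrium. For a Cahn--Hilliard analogue with regular potentials, Knopf and Lam \cite{KL} use the gradient flow structure to construct weak solutions by implicit time discretization. They treat $K\to0$ for affine $h$, and observe the same rate numerically for nonlinear $h$. When the coupling is linear, its contribution to the energy is convex, and subdifferential methods are well established \cite{CF,CFL2,GKS}.

Our argument has three ingredients.
\begin{enumerate}[label=(\roman*)]
\item A truncation of the boundary penalty makes the energy semiconvex, and the energy inequality shows that the truncation is never active. So the classical existence theorem for semiconvex gradient flows applies directly to the non-smooth problem.
\item At a fixed time the flow splits into a scalar elliptic equation on $\Gamma$ and one in $\Omega$. These give the regularity in space. The regularity in time is the continuous dependence estimate, applied to time translates.
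\item The normal derivative of a Robin solution is no larger in $L^2(\Gamma)$ than that of the corresponding Dirichlet solution. This makes the elliptic estimates uniform in $K$ and replaces the second construction.
\end{enumerate}
Thus we need no Galerkin basis, no differentiation of the equations, no fixed point argument, and no higher order estimate for a regularized or discretized flow. Step (iii) does not use that $h$ is affine, and so it also answers the open question of \cite{CFL} for the class of functions $h$ admitted there when $K>0$.

The individual tools are not new. The truncated penalty is Huber's function \cite{Huber} of an $L^2$ norm, and Lemma~\ref{lem:trunc} adapts the finite-dimensional fact that a Lipschitz convex function of a smooth map is semiconvex \cite[Lemma~4.2]{DP}. The gradient flow theorem and the use of time translates are classical \cite{Brezis}. Testing with the Yosida approximation goes back to \cite{BCP}, and the sign of the resulting boundary term is exploited for instance in \cite{LvWu}. The calculation in Section~\ref{sec:cts} is that of \cite[\S4, \S7.3]{CFL}, rearranged so that $K$ drops out of the constants. No result of \cite{CFL} is used.

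Section~\ref{sec:formal} explains the truncation and Section~\ref{sec:main} states the results. Continuous dependence and existence are proved in Sections~\ref{sec:cts} and~\ref{sec:exist}. Section~\ref{sec:omega} concerns the long-time behavior, and Section~\ref{sec:limit} the case $K=0$. The appendix lists the textbook facts that we use, and includes a proof of the gradient flow theorem.

\section{Formal gradient flow structure}\label{sec:formal}
We write $\norm{\cdot}_\Omega$, $\norm{\cdot}_\Gamma$ and $(\cdot,\cdot)_\Omega$, $(\cdot,\cdot)_\Gamma$ for the $L^2$ norms and inner products. We set $\bz=(u,\phi)$, $\bff=(f,f_\Gamma)$, and
\begin{gather*}
\bH:=L^2(\Omega)\times L^2(\Gamma),\quad \bV:=H^1(\Omega)\times H^1(\Gamma),\quad \bW:=H^2(\Omega)\times H^2(\Gamma),\\
\X_T:=L^\infty(0,T;\bH)\cap L^2(0,T;\bV).
\end{gather*}
Let a hat denote an antiderivative. For $K>0$, the system \eqref{sys} is formally the gradient flow in $\bH$, with source $\bff$, of
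\begin{gather*}
E_K(\bz):=G(\bz)+\frac1{2K}\norm{h(\phi)-u}_\Gamma^2,\quad\text{where}\\
G(\bz):=\int_\Omega \tfrac12|\nabla u|^2+\hat\beta(u)+\hat\pi(u)\dx+\int_\Gamma\tfrac12|\surf\phi|^2+\hat\beta_\Gamma(\phi)+\hat\pi_\Gamma(\phi)\dG .
\end{gather*}
All functionals are taken to be $+\infty$ on $\bH\setminus\bV$. A functional is semiconvex if adding a multiple of $\norm{\cdot}_\bH^2$ makes it convex. In general $E_K$ is not, because its second variation contains the coefficient $K^{-1}h''(\phi)(h(\phi)-u)$, which is not bounded below. However, for $w\in L^2(\Gamma)$,
\begin{equation}\label{dual}
\frac1{2K}\norm{w}_\Gamma^2=\max_{p\in L^2(\Gamma)}\Big((p,w)_\Gamma-\frac K2\norm{p}_\Gamma^2\Big),\quad\text{with maximizer } p=\frac wK .
\end{equation}
For $w=h(\phi)-u$ the maximizer is $\pdnu u$, whose norm is controlled by the energy. It should therefore do no harm to restrict $p$ to a large ball, that is, to replace $E_K$ by
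\begin{equation}\label{Phi}
\Phi:=\sup_{\norm{p}_\Gamma\le R}\Phi_p,\qquad \Phi_p(\bz):=G(\bz)+(p,h(\phi)-u)_\Gamma-\frac K2\norm{p}_\Gamma^2 .
\end{equation}

\section{Main results}\label{sec:main}
The following assumptions are those of \cite{CFL}. The first four are in force throughout.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} The domain $\Omega\subset\R^3$ is bounded and smooth.
\item\label{A2} $h\in C^2(\R)$, and $h'$, $h''$ are bounded.
\item\label{A3} $\beta=\pd\hat\beta$ and $\beta_\Gamma=\pd\hat\beta_\Gamma$, where $\hat\beta,\hat\beta_\Gamma:\R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$. For each $\delta>0$ there is $C_\delta$ with $|\xi|\le\delta s\xi+C_\delta$ whenever $\xi\in\beta(s)$.
\item\label{A4} $\pi$ and $\pi_\Gamma$ are Lipschitz with constant $L$, and have antiderivatives $\hat\pi,\hat\pi_\Gamma\ge0$.
\item\label{A5} $\bff\in H^1(0,T;\bH)$.
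\item\label{A6} $\bz_0=(u_0,\phi_0)\in\bW$, $(\beta^\circ(u_0),\beta_\Gamma^\circ(\phi_0))\in\bH$, and $K\pdnu u_0+u_0=h(\phi_0)$ on $\Gamma$. Here $\beta^\circ(s)$ is the element of $\beta(s)$ of least modulus, and likewise for $\beta_\Gamma^\circ$.
\end{enumerate}
We record three consequences. Taking $\delta=1/(2|r|+1)$ in \eqref{A3} shows that
\begin{equation}\label{m}
m(r):=\sup\{|\xi| : \xi\in\beta(s),\ |s|\le|r|\}<\infty\quad\text{for all } r\in\R .
\end{equation}
As $\Gamma$ is two-dimensional, $H^2(\Gamma)\subset W^{1,4}(\Gamma)\subset L^\infty(\Gamma)$, and the chain rule gives
\begin{equation}\label{hH2}
\norm{h(\phi)}_{H^2(\Gamma)}\le C\big(1+\norm{\phi}_{H^2(\Gamma)}^2\big).
\end{equation}
Finally, Ladyzhenskaya's inequality $\norm{\psi}_{L^4(\Gamma)}^2\le c_\Gamma\norm{\psi}_\Gamma\norm{\psi}_{H^1(\Gamma)}$ yields
\begin{equation}\label{GN}
\norm{h''}_\infty\int_\Gamma|p|\,\psi^2\dG\le\tfrac12\norm{\psi}_{H^1(\Gamma)}^2+c_h\norm{p}_\Gamma^2\norm{\psi}_\Gamma^2,\qquad c_h:=\tfrac12c_\Gamma^2\norm{h''}_\infty^2 .
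\end{equation}

For $K\ge0$ and $\by\in\bH$, we write $\by\in\A_K(\bz)$ if $\bz\in\bW$, $K\pdnu u+u=h(\phi)$ on $\Gamma$, and
\[
\by=\big(-\Delta u+\xi+\pi(u),\ -\LB\phi+\xi_\Gamma+\pi_\Gamma(\phi)+h'(\phi)\pdnu u\big)
\]
for some $(\xi,\xi_\Gamma)\in\bH$ with $\xi\in\beta(u)$ and $\xi_\Gamma\in\beta_\Gamma(\phi)$ a.e. Assumption \eqref{A6} says that $\A_K(\bz_0)\neq\emptyset$. It implies $G(\bz_0)<\infty$, since $\hat\beta(s)\le s\beta^\circ(s)$ and $\hat\beta_\Gamma(s)\le s\beta_\Gamma^\circ(s)$.

A \emph{solution} of \eqref{sys} with data $(\bz_0,\bff)\in\bH\times L^2(0,T;\bH)$ is a function $\bz\in H^1(0,T;\bH)$ with
\[
\bz(0)=\bz_0,\qquad \bff-\bz'\in\A_K(\bz)\ \text{ a.e.\ in }(0,T),\qquad \pdnu u\in L^2(\Sigma).
\]
By Pettis' theorem, a continuous $\bH$-valued function with values a.e.\ in $\bW$ is measurable into $\bW$. So $\pdnu u$ is measurable, and so are $\xi$ and $\xi_\Gamma$, which are determined by the equations. A solution is \emph{strong} if
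\begin{equation}\label{strong}
\bz\in L^\infty(0,T;\bW),\quad \bz'\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV),\quad (\xi,\xi_\Gamma)\in L^\infty(0,T;\bH).
\end{equation}

\subsection{Strong well-posedness}
\begin{thm}[Strong existence]\label{thm:exist}
Let $K>0$, $T>0$, and assume \eqref{A1}--\eqref{A6}. Then \eqref{sys} has a strong solution with data $(\bz_0,\bff)$. Moreover, $\pd_tu|_\Sigma\in L^2(\Sigma)$ and $\pdnu u\in H^1(0,T;L^2(\Gamma))$.
\end{thm}

\begin{thm}[Continuous dependence]\label{thm:cts}
Let $K\ge0$, and let $\bz_i$ be solutions with data $(\bz_{0,i},\bff_i)$, $i=1,2$. Then
\[
\norm{\bz_1-\bz_2}_{\X_T}\le C\big(\norm{\bz_{0,1}-\bz_{0,2}}_\bH+\norm{\bff_1-\bff_2}_{L^1(0,T;\bH)}\big),
\]
where $C$ depends only on an upper bound for
\begin{equation}\label{M}
M:=(1+L)T+c_h\big(\norm{\pdnu u_1}_{L^2(\Sigma)}^2+\norm{\pdnu u_2}_{L^2(\Sigma)}^2\big).
\end{equation}
In particular, solutions are unique.
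\end{thm}

\subsection{Omega-limit set}
\begin{thm}[Omega-limit set]\label{thm:omega}
In Theorem~\ref{thm:exist}, suppose also that $\bff\in H^1(0,\infty;\bH)$, and that $\hat\beta+\hat\pi$ and $\hat\beta_\Gamma+\hat\pi_\Gamma$ are bounded below by $c_1s^2-c_2$ with $c_1>0$. Then $\bz(t)$ has weak cluster points in $\bV$ as $t\to\infty$, and every such point $\bz_\infty$ satisfies $\bm0\in\A_K(\bz_\infty)$.
\end{thm}

\subsection{The limit problem}
For $K=0$ we need a growth condition on the bulk graph:
\begin{equation}\label{P}
m(r)\le C(1+|r|^q)\quad\text{for some } C,q\in(0,\infty)\text{ and all } r\in\R. \tag{P}
\end{equation}

\begin{thm}[Convergence]\label{thm:conv}
Assume \eqref{P}. Let $(\bz_{0,K},\bff_K)\to(\bz_0,\bff)$ in $\bH\times L^2(0,T;\bH)$ as $K\searrow0$, with $E_K(\bz_{0,K})$ bounded. Then the corresponding solutions $\bz_K$ exist, and $\pdnu u_K$ stays bounded in $L^2(\Sigma)$. Furthermore, $\bz_K$ converges weakly-$*$ in $L^\infty(0,T;\bV)\cap H^1(0,T;\bH)$ to a solution of \eqref{sys} with $K=0$ and data $(\bz_0,\bff)$.
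\end{thm}

\begin{thm}[Strong existence for the limit problem]\label{thm:limit}
Let $K=0$, $T>0$, and assume \eqref{A1}--\eqref{A6} and \eqref{P}. Then \eqref{sys} has a unique strong solution with data $(\bz_0,\bff)$.
\end{thm}

\subsection{Error estimate}
\begin{thm}[Convergence rate]\label{thm:rate}
Let $\bz_K$ be a solution for $K>0$ with data $(\bz_{0,K},\bff_K)$, and let $\bz$ be a solution of the limit problem with data $(\bz_0,\bff)$. Then
\begin{multline*}
\norm{\bz_K-\bz}_{\X_T}^2+K^{-1}\norm{h(\phi_K)-u_K}_{L^2(\Sigma)}^2\\
\le C\big(\norm{\bz_{0,K}-\bz_0}_\bH^2+\norm{\bff_K-\bff}_{L^1(0,T;\bH)}^2+K\norm{\pdnu u}_{L^2(\Sigma)}^2\big),
\end{multline*}
where $C$ depends only on an upper bound for the number \eqref{M} of the pair $\bz_K,\bz$. If $h$ is affine, then $C$ depends only on $L$ and $T$. For general $h$, it stays bounded as $K\to0$ under the hypotheses of Theorem~\ref{thm:conv}.
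\end{thm}
In particular, data converging at the rate $K^\theta$ give the rate $K^{\min(1/2,\theta)}$.

\begin{remark}
Theorems~\ref{thm:exist}--\ref{thm:omega} contain \cite[Theorems~3.1--3.3]{CFL}. With $h(s)=\alpha s+\eta$ and $u_\Gamma:=\alpha\phi+\eta$, Theorems~\ref{thm:limit} and~\ref{thm:rate} give \cite[Theorems~3.6 and~3.7]{CFL}, without the growth condition on $\beta_\Gamma$ imposed there. Theorem~\ref{thm:conv} gives the convergence in \cite[Theorem~3.4]{CFL} when $\phi_{0,K}$ is bounded in $H^1(\Gamma)$. This bound is not listed there, but the conclusion requires it. We neither use nor reprove \cite[Theorem~3.5]{CFL}, which concerns continuous dependence in a wider class of weak solutions.
\end{remark}

\section{Continuous dependence}\label{sec:cts}
With the error estimate in mind, we let $\bz_1,\bz_2$ be solutions for possibly different parameters $K_1,K_2\ge0$. Put $p_i:=\pdnu u_i$, $\bar\bz=(\bar u,\bar\phi):=\bz_1-\bz_2$ and $\bar\bff:=\bff_1-\bff_2$. Multiply the difference of the equations by $\bar\bz$ in $\bH$. Since $\beta$ and $\beta_\Gamma$ are monotone, for a.e.\ $t$ we have
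\begin{gather*}
\frac12\frac{d}{dt}\norm{\bar\bz}_\bH^2+\norm{\bar\bz}_\bV^2+I\le(1+L)\norm{\bar\bz}_\bH^2+(\bar\bff,\bar\bz)_\bH,\\
I:=\int_\Gamma\big(h'(\phi_1)p_1-h'(\phi_2)p_2\big)\bar\phi-(p_1-p_2)\bar u\dG .
\end{gather*}
On $\Gamma$ we substitute $\bar u=h(\phi_1)-h(\phi_2)-(K_1p_1-K_2p_2)$ and obtain
\[
I=(K_1p_1-K_2p_2,p_1-p_2)_\Gamma+(p_1,r_1)_\Gamma-(p_2,r_2)_\Gamma,\qquad r_i:=h'(\phi_i)\bar\phi-h(\phi_1)+h(\phi_2).
\]
Taylor's formula gives $|r_i|\le\frac12\norm{h''}_\infty\bar\phi^2$. Hence, by \eqref{GN},
\begin{equation}\label{diff}
\frac{d}{dt}\norm{\bar\bz}_\bH^2+\norm{\bar\bz}_\bV^2+2(K_1p_1-K_2p_2,p_1-p_2)_\Gamma\le2\Lambda\norm{\bar\bz}_\bH^2+2\norm{\bar\bff}_\bH\norm{\bar\bz}_\bH,
\end{equation}
where $\Lambda:=1+L+c_h(\norm{p_1}_\Gamma^2+\norm{p_2}_\Gamma^2)$ has integral $M$ over $(0,T)$. If $K_1=K_2$, the third term is non-negative, and Gronwall's lemma gives, for all $t\in[0,T]$,
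\[
\norm{\bar\bz(t)}_\bH^2+\int_0^t\norm{\bar\bz}_\bV^2\,ds\le e^{2M}\big(\norm{\bar\bz(0)}_\bH^2+2\norm{\bar\bff}_{L^1(0,T;\bH)}\norm{\bar\bz}_{L^\infty(0,T;\bH)}\big).
\]
Theorem~\ref{thm:cts} follows by Young's inequality. \qed

\section{Existence}\label{sec:exist}
\subsection{The truncated energy}
Let $K,R>0$, define $\Phi$ by \eqref{Phi}, and put $\lambda:=1+L+c_hR^2$.

\begin{lemma}\label{lem:trunc}
\textup{(a)} We have $0\le G\le\Phi\le E_K$. If $\Phi(\bz)<\frac12KR^2$, then $\Phi=E_K$ in a $\bV$-neighborhood of $\bz$.

\textup{(b)} The functional $\Psi:=\Phi+\frac\lambda2\norm{\cdot}_\bH^2$ is convex, and its sublevel sets are compact in $\bH$.
\end{lemma}

\begin{proof}
(a) The inequalities follow from the choice $p=0$ and from \eqref{dual}. Let $w:=h(\phi)-u$. If $\norm{w}_\Gamma\ge KR$, the choice $p=Rw/\norm{w}_\Gamma$ gives $\Phi(\bz)\ge\frac12KR^2$. On the open subset of $\bV$ where $\norm{w}_\Gamma<KR$, the maximizer in \eqref{dual} is admissible, and so $\Phi=E_K$.

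(b) Let $\norm{p}_\Gamma\le R$. By \eqref{GN}, the second derivative of $\phi\mapsto\frac12\norm{\phi}_{H^1(\Gamma)}^2+(p,h(\phi))_\Gamma$ in a direction $\psi\in H^1(\Gamma)$ is
\[
\norm{\psi}_{H^1(\Gamma)}^2+\int_\Gamma p\,h''(\phi)\psi^2\dG\ge-c_hR^2\norm{\psi}_\Gamma^2 .
\]
The functions $\hat\pi$ and $\hat\pi_\Gamma$ become convex after adding $\frac L2s^2$, and the remaining terms of $\Phi_p$ are convex. So each $\Phi_p+\frac\lambda2\norm{\cdot}_\bH^2$ is convex, and by Fatou's lemma it is lower semicontinuous on $\bV$. The supremum $\Psi$ inherits both properties. Its sublevel sets are bounded in $\bV$ because $\Phi\ge G$. They are therefore weakly compact in $\bV$, and compact in $\bH$.
\end{proof}

As usual we set $\pd\Phi(\bz):=\pd\Psi(\bz)-\lambda\bz$. Thus $\by\in\pd\Phi(\bz)$ means that $\Phi(\bz)<\infty$ and
\begin{equation}\label{subdiff}
\Phi(\bm v)\ge\Phi(\bz)+(\by,\bm v-\bz)_\bH-\tfrac\lambda2\norm{\bm v-\bz}_\bH^2\quad\text{for all }\bm v\in\bH .
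\end{equation}

\subsection{The stationary problem}
\begin{lemma}\label{lem:ell}
Let $K\ge0$, $(g,g_\Gamma)\in\bH$ and $b\in H^2(\Gamma)$. Each of the two uncoupled problems
\begin{gather}
\phi-\LB\phi+\xi_\Gamma=g_\Gamma,\quad\xi_\Gamma\in\beta_\Gamma(\phi)\ \text{ on }\Gamma,\label{ellS}\\
-\Delta u+\xi=g,\quad\xi\in\beta(u)\ \text{ in }\Omega,\qquad K\pdnu u+u=b\ \text{ on }\Gamma,\label{ellB}
\end{gather}
has a unique solution in $H^2\times L^2$, and
\begin{equation}\label{ellest}
\norm{\xi_\Gamma}_\Gamma\le\norm{g_\Gamma}_\Gamma,\qquad \norm{\xi}_\Omega^2\le\norm{g}_\Omega^2+2\norm{\pdnu u}_\Gamma\norm{m(b)}_\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows by testing the difference of two equations with the difference of the solutions. For existence, replace the graphs by their Yosida approximations $\beta_{\Gamma,\eps}$ and $\beta_\eps$. The resulting problems are Euler--Lagrange equations of coercive convex functionals on $H^1$. They have solutions $\phi_\eps$ and $u_\eps$, which lie in $H^2$ by \eqref{H2}. Test them with $\xi_{\Gamma,\eps}:=\beta_{\Gamma,\eps}(\phi_\eps)$ and $\xi_\eps:=\beta_\eps(u_\eps)$, and drop the non-negative terms. With $p_\eps:=\pdnu u_\eps$ this gives
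\[
\norm{\xi_{\Gamma,\eps}}_\Gamma^2\le(g_\Gamma,\xi_{\Gamma,\eps})_\Gamma,\qquad
\norm{\xi_\eps}_\Omega^2\le(g,\xi_\eps)_\Omega+\int_\Gamma p_\eps\,\beta_\eps(b-Kp_\eps)\dG .
\]
By monotonicity and \eqref{Yos}, $p_\eps\beta_\eps(b-Kp_\eps)\le p_\eps\beta_\eps(b)\le|p_\eps|\,m(b)$. So \eqref{ellest} holds for the approximate solutions. Here $m(b)$ is bounded by \eqref{m}, and \eqref{H2} gives
\[
\norm{p_\eps}_\Gamma\le C\norm{u_\eps}_{H^2(\Omega)}\le C(1+\norm{\xi_\eps}_\Omega)
\]
with constants independent of $\eps$. It follows that $(\xi_\eps,\xi_{\Gamma,\eps})$ is bounded in $\bH$, and then that $(u_\eps,\phi_\eps)$ is bounded in $\bW$. Take weak limits along a sequence $\eps\to0$. By compactness, $u_\eps$, $\phi_\eps$ and $p_\eps$ converge strongly in $L^2$. The equations and \eqref{ellest} pass to the limit, and the inclusions follow from \eqref{Yos} and \eqref{closed}.
\end{proof}

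The relation $\by=(y,y_\Gamma)\in\A_K(\bz)$ is the pair \eqref{ellS}, \eqref{ellB} with $p=\pdnu u$ and
\begin{equation}\label{data}
g=y-\pi(u),\qquad b=h(\phi),\qquad g_\Gamma=y_\Gamma+\phi-\pi_\Gamma(\phi)-h'(\phi)p .
\end{equation}
By \eqref{ellest} and the two equations, it therefore implies, with $C$ independent of $K\ge0$,
\begin{align}
\norm{\phi}_{H^2(\Gamma)}+\norm{\xi_\Gamma}_\Gamma&\le C\big(1+\norm{\by}_\bH+\norm{\bz}_\bH+\norm{\pdnu u}_\Gamma\big),\label{estS}\\
\norm{\Delta u}_\Omega^2+\norm{\xi}_\Omega^2&\le C\big(1+\norm{\by}_\bH^2+\norm{\bz}_\bH^2+\norm{\pdnu u}_\Gamma\norm{m(h(\phi))}_\Gamma\big).\label{estB}
\end{align}

\begin{lemma}\label{lem:ident}
Let $K>0$. If $\by\in\pd\Phi(\bz)$ and $\Phi(\bz)<\frac12KR^2$, then $\by\in\A_K(\bz)$.
\end{lemma}

\begin{proof}
Put $p:=K^{-1}(h(\phi)-u)\in L^2(\Gamma)$ and define $g,b,g_\Gamma$ by \eqref{data}. Given $(v,\psi)\in\bV$, use \eqref{subdiff} with $\bm v=(u,\phi+s(\psi-\phi))$ and with $\bm v=(u+s(v-u),\phi)$. For small $s>0$, Lemma~\ref{lem:trunc}(a) allows us to replace $\Phi$ by $E_K$. Use the convexity of $\hat\beta_\Gamma$ and $\hat\beta$, divide by $s$, and let $s\to0$. All other terms are differentiable in $s$, so
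\begin{gather*}
(\phi,\psi-\phi)_{H^1(\Gamma)}+\int_\Gamma\hat\beta_\Gamma(\psi)-\hat\beta_\Gamma(\phi)\dG\ge(g_\Gamma,\psi-\phi)_\Gamma,\\
(\nabla u,\nabla(v-u))_\Omega+\frac1K(u-b,v-u)_\Gamma+\int_\Omega\hat\beta(v)-\hat\beta(u)\dx\ge(g,v-u)_\Omega .
\end{gather*}
For fixed $g,b,g_\Gamma$, each of these variational inequalities has at most one solution, as one sees by testing two solutions with each other and adding. By Green's formula, $H^2$ solutions of \eqref{ellS} and \eqref{ellB} satisfy them. Thus $\phi$ is the solution of \eqref{ellS} given by Lemma~\ref{lem:ell}. Then $b\in H^2(\Gamma)$ by \eqref{hH2}, and so $u$ is the solution of \eqref{ellB}. In particular $\pdnu u=p$, and $\by\in\A_K(\bz)$.
\end{proof}

\subsection{Solutions of finite energy}
\begin{lemma}\label{lem:sol}
Let $K>0$ and $\E:=E_K(\bz_0)+\frac12\norm{\bff}_{L^2(0,T;\bH)}^2<\infty$. Then there is a solution with data $(\bz_0,\bff)$, and
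\begin{equation}\label{energy}
\sup_{t\in[0,T]}E_K(\bz(t))\le\E,\qquad\tfrac12\norm{\bff-\bz'}_{L^2(0,T;\bH)}^2\le\E .
\end{equation}
In particular, $\frac K2\norm{\pdnu u}_\Gamma^2\le\E$ a.e.\ in $(0,T)$.
\end{lemma}

\begin{proof}
Choose $R$ with $\frac12KR^2>\E$. By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:flow}, there is $\bz\in H^1(0,T;\bH)$ with $\bz(0)=\bz_0$ and $\bff-\bz'\in\pd\Phi(\bz)$ a.e., which satisfies \eqref{energy} with $\Phi$ in place of $E_K$. Hence $\Phi(\bz(t))<\frac12KR^2$ for all $t$. Lemma~\ref{lem:trunc}(a) gives $\Phi(\bz(t))=E_K(\bz(t))$, and Lemma~\ref{lem:ident} gives $\bff-\bz'\in\A_K(\bz)$ a.e. Finally, the penalty term of $E_K(\bz)$ equals $\frac K2\norm{\pdnu u}_\Gamma^2$.
\end{proof}

\subsection{Further regularity}
\begin{lemma}\label{lem:time}
Let $K\ge0$. If the data of a solution $\bz$ satisfy \eqref{A5} and \eqref{A6}, then $\bz'\in\X_T$.
\end{lemma}

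\begin{proof}
Pick $\by_0\in\A_K(\bz_0)$ and let $0<\tau<T$. The constant function $\bz_0$ is a solution with data $(\bz_0,\by_0)$. Theorem~\ref{thm:cts} on $(0,\tau)$ gives
\[
\norm{\bz(\tau)-\bz_0}_\bH\le C\norm{\bff-\by_0}_{L^1(0,\tau;\bH)}\le C\tau .
\]
The same theorem, applied to $\bz(\cdot+\tau)$ and $\bz$, then gives
\[
\norm{\bz(\cdot+\tau)-\bz}_{\X_{T-\tau}}\le C\tau\big(1+\norm{\bff'}_{L^1(0,T;\bH)}\big).
\]
In both cases \eqref{M} is bounded independently of $\tau$, because $\pdnu u\in L^2(\Sigma)$. Divide by $\tau$ and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Lemma~\ref{lem:sol} provides a solution with $\pdnu u\in L^\infty(0,T;L^2(\Gamma))$. By Lemma~\ref{lem:time} we have $\bz'\in\X_T$, so $\by:=\bff-\bz'\in L^\infty(0,T;\bH)$. Now \eqref{estS} bounds $\phi$ in $H^2(\Gamma)$ and $\xi_\Gamma$ in $L^2(\Gamma)$, uniformly in time. In particular $m(h(\phi))\in L^\infty(\Sigma)$, and \eqref{estB} bounds $\Delta u$ and $\xi$ in $L^2(\Omega)$. By \eqref{H2} and \eqref{hH2}, $u\in L^\infty(0,T;H^2(\Omega))$. This proves \eqref{strong}. Since $\bz\in H^1(0,T;\bV)$, both $u|_\Sigma$ and $h(\phi)$ belong to $H^1(0,T;L^2(\Gamma))$, and so does $\pdnu u=K^{-1}(h(\phi)-u)$.
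\end{proof}

\section{Omega-limit set}\label{sec:omega}
Under the hypotheses of Theorem~\ref{thm:omega}, the number $\E$ is finite for $T=\infty$, so one radius $R$ serves for all $T$. By uniqueness, \eqref{energy} holds with $T=\infty$, and $\by:=\bff-\bz'\in\pd\Phi(\bz)$ a.e.\ in $(0,\infty)$. Thus $\by,\bz'\in L^2(0,\infty;\bH)$. By the lower bound on the potentials, $\bz(t)$ is bounded in $\bV$ and has weak cluster points.

Let $t_n\to\infty$ and $\bz(t_n)\to\bz_\infty$ weakly in $\bV$, hence strongly in $\bH$. Choose $s_n\in(t_n,t_n+1)$ with $\by(s_n)\in\pd\Phi(\bz(s_n))$ and $\by(s_n)\to\bm0$ in $\bH$. Then
\[
\norm{\bz(s_n)-\bz(t_n)}_\bH\le\norm{\bz'}_{L^2(t_n,t_n+1;\bH)}\to0 .
\]
Since $\Phi$ is lower semicontinuous on $\bH$, we get $\Phi(\bz_\infty)\le\E$, and \eqref{subdiff} yields $\bm0\in\pd\Phi(\bz_\infty)$. Lemma~\ref{lem:ident} completes the proof of Theorem~\ref{thm:omega}. \qed

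\section{Fast reaction limit}\label{sec:limit}
\subsection{Uniform estimates}
\begin{lemma}\label{lem:unif}
Assume \eqref{P}. If $K\ge0$, $\by\in\A_K(\bz)$ and $\norm{\bz}_\bV\le\rho$, then
\[
\norm{\pdnu u}_\Gamma+\norm{\Delta u}_\Omega+\norm{\xi}_\Omega+\norm{\phi}_{H^2(\Gamma)}+\norm{\xi_\Gamma}_\Gamma\le C_\rho\big(1+\norm{\by}_\bH\big),
\]
with $C_\rho$ independent of $K$.
\end{lemma}

\begin{proof}
Let $v\in H^2(\Omega)$ solve $\Delta v=\Delta u$ with $v=h(\phi)$ on $\Gamma$. Then $u-v$ is harmonic, with trace $-K\pdnu u$. If $K=0$, then $u=v$. If $K>0$, Green's formula gives
\[
0\le\norm{\nabla(u-v)}_\Omega^2=K(\pdnu v-\pdnu u,\pdnu u)_\Gamma .
\]
In both cases $\norm{\pdnu u}_\Gamma\le\norm{\pdnu v}_\Gamma$, and \eqref{Rellich} yields
\[
\norm{\pdnu u}_\Gamma\le C\big(\norm{\Delta u}_\Omega+\norm{h(\phi)}_{H^1(\Gamma)}\big)\le C_\rho\big(1+\norm{\Delta u}_\Omega\big).
\]
Moreover $\norm{m(h(\phi))}_\Gamma\le C_\rho$, by \eqref{P} and the embedding $H^1(\Gamma)\subset L^r(\Gamma)$ for all $r<\infty$. Insert these two bounds in \eqref{estB} and absorb $\norm{\Delta u}_\Omega$ by Young's inequality. This controls the first three terms, and \eqref{estS} controls the other two.
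\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Consider any sequence $K\to0$. By Lemma~\ref{lem:sol}, the solutions $\bz_K$ exist and are bounded in $H^1(0,T;\bH)\cap L^\infty(0,T;\bV)$. Along a subsequence they converge weakly-$*$ in this space to some $\bz$, and by the Arzel\`a--Ascoli theorem also in $C([0,T];\bH)$. In particular $\bz(0)=\bz_0$. By Lemma~\ref{lem:unif} with $\by=\bff_K-\bz_K'$, we may also assume the weak convergences
\begin{gather*}
\Delta u_K\rightharpoonup\Delta u,\quad\xi_K\rightharpoonup\xi\quad\text{in }L^2(Q),\qquad
\pdnu u_K\rightharpoonup p,\quad\xi_{\Gamma,K}\rightharpoonup\xi_\Gamma\quad\text{in }L^2(\Sigma),\\
\phi_K\rightharpoonup\phi\quad\text{in }L^2(0,T;H^2(\Gamma)).
\end{gather*}
Since $h(\phi_K)-u_K=K\pdnu u_K\to0$ in $L^2(\Sigma)$, we have $u=h(\phi)$ on $\Sigma$. Then $u(t)\in H^2(\Omega)$ for a.e.\ $t$ by \eqref{hH2} and \eqref{H2}, and passing to the limit in Green's formula shows that $p=\pdnu u$. The inclusions $\xi\in\beta(u)$ and $\xi_\Gamma\in\beta_\Gamma(\phi)$ follow from \eqref{closed}. Finally, $\pi(u_K)$, $\pi_\Gamma(\phi_K)$ and $h'(\phi_K)$ converge strongly in $L^2$. As $h'$ is bounded, $h'(\phi_K)\pdnu u_K\rightharpoonup h'(\phi)\pdnu u$ in $L^2(\Sigma)$. So $\bz$ is a solution for $K=0$. It is unique by Theorem~\ref{thm:cts}, and therefore the whole family converges.
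\end{proof}

\subsection{Strong solutions}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Since $u_0=h(\phi_0)$ on $\Gamma$, we have $E_K(\bz_0)=G(\bz_0)<\infty$ for every $K>0$. Theorem~\ref{thm:conv}, with data independent of $K$, gives a solution $\bz\in L^\infty(0,T;\bV)$ of the limit problem, which is unique by Theorem~\ref{thm:cts}. By Lemma~\ref{lem:time}, $\bz'\in\X_T$, and so $\bff-\bz'\in L^\infty(0,T;\bH)$. Lemma~\ref{lem:unif}, \eqref{hH2} and \eqref{H2} now give \eqref{strong}.
\end{proof}

\subsection{Error estimates}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Use \eqref{diff} with $(\bz_1,K_1)=(\bz_K,K)$ and $(\bz_2,K_2)=(\bz,0)$. Its third term is
\[
2K(p_1,p_1-p_2)_\Gamma\ge K\norm{p_1}_\Gamma^2-K\norm{p_2}_\Gamma^2=K^{-1}\norm{h(\phi_K)-u_K}_\Gamma^2-K\norm{\pdnu u}_\Gamma^2 .
\]
Gronwall's lemma and Young's inequality give the estimate, exactly as in Section~\ref{sec:cts}. If $h$ is affine, then $c_h=0$ and $M=(1+L)T$. In general, $M$ is bounded by Theorem~\ref{thm:conv}.
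\end{proof}

\appendix
\section{Elliptic regularity and gradient flows}
\paragraph{Linear estimates.}
Let $K\ge0$ and $b\in H^2(\Gamma)$. If $v\in H^1(\Omega)$ has $\Delta v\in L^2(\Omega)$ and satisfies $K\pdnu v+v=b$ in the weak sense, then $v\in H^2(\Omega)$. If $\psi\in H^1(\Gamma)$ has $\LB\psi\in L^2(\Gamma)$, then $\psi\in H^2(\Gamma)$. The standard estimates (see, e.g., \cite{LM}) are
\begin{equation}\label{H2}
\norm{v}_{H^2(\Omega)}\le C_K\big(\norm{\Delta v}_\Omega+\norm{b}_{H^2(\Gamma)}\big),\qquad
\norm{\psi}_{H^2(\Gamma)}\le C\norm{\psi-\LB\psi}_\Gamma .
\end{equation}
Lemma~\ref{lem:unif} also uses the Rellich--Ne\v{c}as inequality \cite[Chapter~5]{Necas}:
\begin{equation}\label{Rellich}
\norm{\pdnu v}_\Gamma\le C\big(\norm{\Delta v}_\Omega+\norm{v}_{H^1(\Gamma)}\big)\quad\text{for all } v\in H^2(\Omega).
\end{equation}
To see it, extend $\bm\nu$ to a smooth field $X$ on $\overline\Omega$ and integrate the divergence of $2(X\cdot\nabla v)\nabla v-|\nabla v|^2X$. This gives $\norm{\pdnu v}_\Gamma^2\le\norm{\surf v}_\Gamma^2+C(\norm{\Delta v}_\Omega^2+\norm{\nabla v}_\Omega^2)$, and the $H^1$ estimate for the Dirichlet problem bounds the last term.

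\paragraph{Monotone operators.}
The following facts are in \cite[Chapter~II]{Brezis}. Let $\beta$ be a maximal monotone graph in $\R$ with $0\in\beta(0)$, as both graphs in \eqref{A3} are. Its Yosida approximation $\beta_\eps:=\eps^{-1}(I-(I+\eps\beta)^{-1})$ is Lipschitz and non-decreasing, vanishes at $0$, and satisfies
\begin{equation}\label{Yos}
\beta_\eps(s)\in\beta(s-\eps\beta_\eps(s)),\qquad|s-\eps\beta_\eps(s)|\le|s| .
\end{equation}
Let $B$ be maximal monotone in a Hilbert space $H$, and let $S$ be a finite measure space. If $v_n\to v$ strongly and $w_n\rightharpoonup w$ weakly in $L^2(S;H)$, then
\begin{equation}\label{closed}
w_n\in B(v_n)\ \text{ a.e.\ for all } n\quad\Longrightarrow\quad w\in B(v)\ \text{ a.e.}
\end{equation}

\paragraph{Gradient flows.}
The next statement is a special case of the theory in \cite[Chapter~III]{Brezis}. We include the usual proof by the implicit Euler scheme (cf.~\cite{AGS}), which uses only the energy inequality.

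\begin{thm}\label{thm:flow}
Let $H$ be a Hilbert space, $\Phi:H\to[0,\infty]$ and $\lambda>0$. Suppose that $\Psi:=\Phi+\frac\lambda2\norm{\cdot}^2$ is convex with compact sublevel sets, and put $\pd\Phi:=\pd\Psi-\lambda I$. If $\E:=\Phi(z_0)+\frac12\norm{f}_{L^2(0,T;H)}^2<\infty$, then there is $z\in H^1(0,T;H)$ with $z(0)=z_0$ and
\[
f-z'\in\pd\Phi(z)\ \text{ a.e.},\qquad\sup_{t\in[0,T]}\Phi(z(t))\le\E,\qquad\tfrac12\norm{f-z'}_{L^2(0,T;H)}^2\le\E .
\]
\end{thm}

\begin{proof}
Let $\tau=T/N<1/\lambda$, and let $f_n$ be the mean of $f$ over $((n-1)\tau,n\tau)$. Define $z_n$ as the minimizer of the convex, coercive and lower semicontinuous function
\[
v\mapsto\Phi(v)+\frac1{2\tau}\norm{v-z_{n-1}-\tau f_n}^2 .
\]
Then $y_n:=f_n-(z_n-z_{n-1})/\tau\in\pd\Phi(z_n)$. Comparison with $v=z_{n-1}$ gives
\[
\Phi(z_n)+\frac\tau2\norm{y_n}^2\le\Phi(z_{n-1})+\frac\tau2\norm{f_n}^2,\quad\text{hence}\quad\Phi(z_n)+\frac\tau2\sum_{k=1}^n\norm{y_k}^2\le\E .
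\]
So the piecewise affine interpolants of $(z_n)$ are bounded in $H^1(0,T;H)$, and by convexity they take values in a fixed sublevel set of $\Psi$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $z$ as $N\to\infty$, uniformly and weakly in $H^1(0,T;H)$. The piecewise constant interpolants of $(z_n)$ differ from the affine ones by $O(\tau^{1/2})$, and those of $(y_n)$ converge weakly in $L^2(0,T;H)$ to $f-z'$. The inclusion follows from \eqref{closed} with $B=\pd\Psi$, and the two bounds follow by lower semicontinuity.
\end{proof}

\end{document}
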